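\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\D}{\mathsf D}
\newcommand{\Dqc}{\mathsf D_{\mathsf{qc}}}
\newcommand{\Dbc}{\mathsf D^{\mathsf b}_{\mathsf c}}
\newcommand{\R}{\mathsf R}
\newcommand{\RH}{\mathsf R\mathcal Hom}
\newcommand{\Rhom}{\operatorname{\mathsf RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
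\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Rigidity for quasi-coherent complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avramov, Iyengar and Lipman classified the bounded coherent complexes that are rigid with respect to a semidualizing complex $A$. We drop both coherence and boundedness. On a scheme of finite type over $\BZ$ or over a countable field, the rigid complexes with quasi-coherent cohomology are exactly the derived direct images of $A$ from open subsets. Over an uncountable field the same is true when $A$ is dualizing; for other $A$ we prove it for complexes that are bounded above or of moderate cardinality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Rigidity is the device by which a dualizing complex is pinned down up to a unique isomorphism. This paper determines which complexes are rigid when no finiteness is imposed on them. We first state the results, and then compare them with earlier work.

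\medskip

Let $X$ be a noetherian scheme and $\D(X)$ the derived category of $\cO_X$-modules. Let $\Dqc(X)$, resp.\ $\Dbc(X)$, consist of the complexes with quasi-coherent, resp.\ bounded and coherent, cohomology. Fix a \emph{semidualizing} complex $A$; thus $A\in\Dbc(X)$ and $\cO_X\to\RH(A,A)$ is an isomorphism. An \emph{$A$-rigid pair} consists of a complex $F\in\Dqc(X)$ and a $\D(X)$-isomorphism
\[
\rho\colon F\xrightarrow{\ \sim\ }\RH(\RH(F,A),F).
\]
We then call $F$ \emph{rigid}. The right side is covariant in $F$, and morphisms of pairs are the morphisms compatible with the $\rho$'s.

This is the definition of \cite{AIL2}, except that there $F$ is required to lie in $\Dbc(X)$. By \cite[Theorem 3]{AIL2}, the rigid pairs in $\Dbc(X)$ are classified by the open-and-closed subsets of $X$. Without finiteness, every open subset contributes, and nothing else does:

\begin{itheorem}\label{i1}
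Let $X$ be of finite type over $\BZ$ or over a field. If the field is uncountable, assume that $A$ is dualizing.

For each open subset $j\colon U\hookrightarrow X$ the complex $\R j_*j^*A$ has a canonical $A$-rigid structure. Every $A$-rigid pair is isomorphic to exactly one of these pairs, by a unique isomorphism.
\end{itheorem}

In particular, rigid complexes are automatically bounded, and rigid pairs glue. The extra assumption over uncountable fields can be traded for a weak one on $F$. For a cardinal $\kappa$, put $\beth_\omega(\kappa)=\sup\{\kappa,2^\kappa,2^{2^\kappa},\dots\}$.

\begin{itheorem}\label{i2}
Let $X$ be of finite type over an uncountable field\/ $\BF$, and let $A$ be any semidualizing complex. The classification in Theorem \ref{i1} holds for every rigid pair $(F,\rho)$ such that $F$ is bounded above, or such that all stalks of $\bigoplus_nH^n(F)$ have cardinality less than $\beth_\omega(|\BF|)$.
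\end{itheorem}

We have not been able to remove this last restriction. Some hypothesis on $X$ is needed, because complete local rings carry further rigid complexes; see Example \ref{sharp}. At closed points, however, no hypothesis is required:

\begin{itheorem}\label{i3}
Let $X$ be any noetherian scheme, $F\in\Dqc(X)$ a rigid complex, and $x$ a closed point with $\R\Gamma_{\{x\}}F\ne0$. Then
\[
\R\Gamma_{\{x\}}F\simeq\R\Gamma_{\{x\}}A\quad\text{and}\quad \RH(F,A)_x\simeq\cO_{X,x}.
\]
\end{itheorem}

Section 1 treats the equation $M\simeq\Rhom(L,M)$ over a local ring. The guiding fact is that an infinite-dimensional vector space is smaller than its dual. For unbounded complexes, counting shows only that an unexpected solution must be enormous. We exclude such solutions by iterating a double dual through all the ordinals.

Section 2 applies these results at the most special points of the support of $F$. We prove Theorem \ref{i3}, and show that in Theorems \ref{i1} and \ref{i2} all such points are closed. In Section 3 we pass from those points to open neighborhoods and complete the classification. Background is collected in the appendices.

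\medskip

We close with a review of earlier work. Rigid dualizing complexes are due to Van den Bergh \cite{VdB}. Yekutieli and Zhang \cite{YZ} classified rigid complexes over commutative algebras with a regular base; see also \cite{OSY}. Rigidity with respect to a semidualizing complex was introduced and analyzed in \cite{AIL1,AIL2}. These classifications concern complexes with bounded coherent cohomology. Ours uses that of \cite{AIL2} in its last step. We make no claim about non-coherent complexes that are rigid in the Hochschild sense of \cite{VdB,YZ}.

Several tools are borrowed. Lemma \ref{nil} is a standard descendability argument, cf.\ \cite{Ma}, and its use in Lemma \ref{gap} was suggested by Gerko's treatment \cite{Ge} of Tor-independent modules. The chain in \S\ref{chain} is Ad\'amek's initial-algebra chain. Step 1 there adapts the convergence theorem of Trnkov\'a, Ad\'amek, Koubek and Reiterman \cite{TAKR}; see also \cite{AMM}. We rely on Krause's theory of purity \cite{Kr}. The groups in Lemma \ref{generic}, before passage to the colimit, were studied by Gruson and by Nakamura; see \cite{Na}.

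\medskip

\emph{Complexes are graded cohomologically, and tensor products of complexes are derived. The dimension of a graded vector space is its total dimension.}

\section{Fixed points over local rings}

\emph{In this section $(R,\fm,k)$ is a noetherian local ring, with the notation of Appendix \ref{local}. We fix $L\in\D(R)$ and a nonzero complete complex $M$ with $M\simeq\Rhom(L,M)$.}

Put $G=K\otimes M$, $V=H(k\otimes L)$ and $W=\Ext_R(k,G)$. Then $W\ne0$, and
\begin{equation}\label{fix}
G\simeq\Rhom(L^{\otimes r},G)\quad(r\ge1),\qquad W\cong\Hom_k(V,W).
\end{equation}

\subsection{Tensor nilpotence}

\begin{lemma}\label{nil}
There is an integer $s\ge1$ such that $K\otimes w^{\otimes s}=0$ for every morphism $w$ in $\D(R)$ with $H(k\otimes w)=0$.

If $k\otimes Y\ne0$, then $K$ is in the thick subcategory generated by the $Y^{\otimes c}$, $c\ge1$.
\end{lemma}

\begin{proof}
Let $\mu\colon\fm\to R$ be the inclusion. The complexes $N$ with $N\otimes\mu^{\otimes s}=0$ for some $s$ form a thick subcategory, since exponents add in triangles. It contains $k$, hence $K$. If $w\colon Y\to Y'$ has $H(k\otimes w)=0$, then the composite $Y\to k\otimes Y'$ vanishes, so $w$ factors through $\mu\otimes Y'$. This proves the first assertion.

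A nonzero class in $H(k\otimes Y)$ comes from some $H(k_j\otimes Y)$. It gives a map $u\colon R\to Y'=k_j\otimes Y[n]$ with $H(k\otimes u)$ injective. The first assertion applies to the fiber $w\colon Y_0\to R$ of $u$, so $K$ is a summand of $K\otimes\cone(w^{\otimes s})$. This cone is an iterated extension of complexes $Y'^{\otimes b}[1-b]$ with $1\le b\le s$.
\end{proof}

\begin{lemma}\label{gap}
Suppose $V^{-N}\ne0$ for some $N\ge1$. There is an integer $c$ with the following property. If a Serre class $\mathcal S$ of $R$-modules contains $H^{n+1}(G),\dots,H^{n+c}(G)$, then it contains $H^m(G)$ for all $m\le n$.
\end{lemma}

\begin{proof}
It suffices to treat $m=n$. A semifree resolution of $L$ is a directed union of perfect subcomplexes. Hence there are maps $Y_1\to Y_2\to L$, with $Y_i$ perfect, such that $H^{-N}(k\otimes Y_1)\to V$ is nonzero and the kernel of $H(k\otimes Y_1)\to V$ dies in $H(k\otimes Y_2)$. Take the $Y_i$ to be minimal complexes of free modules. Both properties persist on passing to the subcomplexes in degrees $\ge-N$. So we may assume that the $Y_i$ lie in degrees $[-N,N']$ with $N'\ge0$. Put $c=s(N+N'+1)$.

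Let $Y_0$ be the fiber of $Y_1\to L$. Lemma \ref{nil} applies to $Y_0\to Y_2$. Thus, after tensoring with $K^*$, the map $Y_1^{\otimes s}\to Y_2^{\otimes s}$ factors through the cone of $Y_0^{\otimes s}\to Y_1^{\otimes s}$. That cone is an iterated extension of complexes $Y_1^{\otimes(s-b)}\otimes L^{\otimes b}[1-b]$ with $1\le b\le s$. By \eqref{fix}, the map
\[
\psi\colon\Rhom(Y_2^{\otimes s},G)\to\Rhom(Y_1^{\otimes s},G)
\]
factors through an iterated extension of the complexes $\Rhom(Y_1^{\otimes(s-b)},G)[b-1]$. Their cohomology in degree $n+sN$ involves only $H^{n+1}(G),\dots,H^{n+c}(G)$. So the image of $H^{n+sN}(\psi)$ is in $\mathcal S$.

Now consider the spectral sequences with first pages $\Hom(Y_i^{\otimes s},H(G))$. Their first differentials vanish, because $\fm H(G)=0$. In total degree $n+sN$, the only term that may lie outside $\mathcal S$ is $\Hom((Y_i^{-N})^{\otimes s},H^n(G))$. No differential leaves it, and the higher differentials that enter it have their sources in $\mathcal S$. Modulo $\mathcal S$, therefore, $H^{n+sN}(\psi)$ is the map between these two terms. As $Y_1^{-N}\to Y_2^{-N}$ is nonzero modulo $\fm$, the image of that map contains a copy of $H^n(G)$.
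\end{proof}

\subsection{Cardinalities}

Put $\chi=|k|+\aleph_0$ and $\|Y\|=\chi+|\bigoplus_nH^n(Y)|$. Then
\begin{equation}\label{size}
\|K\otimes Y\|=\|k\otimes Y\|\quad\text{and}\quad |W^n|\le\|\tau_{\le n}G\|^{\aleph_0}.
\end{equation}
The equality holds because $K$ is in the thick subcategory generated by $k$, while $k$ is a summand of $\colim_j(k_j\otimes K)$. The inequality comes from the Milnor sequence for $W^n=\Ext^n(\colim k_j,\tau_{\le n}G)$. Recall also that the dual of a $k$-space of infinite dimension $\lambda$ has dimension $|k|^\lambda$.

\begin{lemma}\label{growth}
Let $B$ be a complex such that $H(k\otimes B)$ is nonzero and of countable dimension, and put $\lambda_n=\dim H^n(B\otimes G)$. Assume that $\dim V\ge2$, and that the $k$-dual of each $H^n(B\otimes G)$ embeds in some $H^i(K\otimes L)$.

Then some $\lambda_n$ is infinite. For each infinite $\lambda_n$ there are $j$ and $m$ with
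\[
|W^j|>|k|^{\lambda_n}\quad\text{and}\quad\lambda_m>|k|^{\lambda_n}.
\]
Consequently $\|G\|$ and $\|K\otimes L\|$ are at least $\beth_\omega(\chi)$.
\end{lemma}

\begin{proof}
Choose $r\in\{2,3\}$ invertible in $R$. Averaging over cyclic permutations gives an idempotent endomorphism of $L^{\otimes r}$, and so a decomposition $L^{\otimes r}\simeq L_1\oplus L_2$. If $v,v'\in V$ are homogeneous and independent, then $v^{\otimes(r-1)}\otimes v'$ generates a regular representation of the cyclic group. Hence both $k\otimes L_i$ are nonzero. Put
\[
d_{a,b}=\dim H^n\big(B\otimes\Rhom(L_1^{\otimes a}\otimes L_2^{\otimes b},G)\big).
\]
By Appendix \ref{local} we can choose $n$ with $d_{1,1}\ne0$. From \eqref{fix} we get $d_{a,b}=d_{a+1,b}+d_{a,b+1}$. Thus for each $t\ge2$ there are $a,b\ge1$ with $a+b=t$ and $d_{a,b}\ne0$, and then $\lambda_n=d_{0,0}\ge\binom ta\ge t$. So $\lambda_n$ is infinite.

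For any infinite $\lambda_n$, put $\kappa=|k|^{\lambda_n}$, so that $\kappa^{\aleph_0}=\kappa\ge\chi$. Some $H^i(K\otimes L)$ has dimension at least $\kappa$, hence so does some graded piece of $V$. By \eqref{fix}, $|W^j|\ge2^\kappa$ for some $j$, and \eqref{size} gives $\|G\|>\kappa$. By \eqref{size} and the K\"unneth formula, $\|B\otimes G\|=\|G\|$. So some $\lambda_m$ exceeds $\kappa$. Iteration gives the last assertion.
\end{proof}

When the grading is bounded on one side, counting suffices.

\begin{lemma}\label{graded}
Let $V,\Theta,\Delta$ be nonzero graded $k$-spaces, with each $\Delta^n$ finite-dimensional, and let $(J_f)$ be a direct system of graded $k$-spaces with colimit $J$. Assume that $\Theta$ is bounded above and that $V$, $\Delta$ and the $J_f$ are uniformly bounded below; or assume the same with ``above'' and ``below'' interchanged. If
\[
\Theta\cong\Hom(V,\Theta)\quad\text{and}\quad V\otimes\Delta\cong\colim_f\Hom(\Theta,J_f),
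\]
then each $J^n$ is finite-dimensional.
\end{lemma}

\begin{proof}
By symmetry we treat the first case. After shifting, $\Theta$ ends and $\Delta$ begins in degree $0$. The first isomorphism shows that $V$ begins in degree $0$. Put $t_j=\dim\Theta^{-j}$, $v_i=\dim V^i$ and $\Psi^b(-)=\colim_f\Hom(-,J_f^b)$. Then
\[
\Theta^{-n}\cong\bigoplus_{i+j=n}\Hom(V^i,\Theta^{-j}),\qquad
(V\otimes\Delta)^n\cong\bigoplus_{j\ge0}\Psi^{n-j}(\Theta^{-j}).
\]
If $E$ has infinite dimension $\lambda$ and $\Psi^b(E)\ne0$, then $\dim\Psi^b(E)\ge2^\lambda$. Indeed, $E\cong E\otimes k^{(\lambda)}$, and tensoring a nonzero class with the linear forms on $k^{(\lambda)}$ is injective.

Choose $j$ with $\Psi^{-j}(\Theta^{-j})\ne0$. If $t_j$ were infinite, we would have $t_0\ge v_0\ge2^{t_j}$. Then $j>0$ and $\Psi^{-j}(\Theta^0)\ne0$, although $(V\otimes\Delta)^{-j}=0$. So $t_j$ is finite and $J^{-j}\ne0$, which forces $j=0$. As $t_0$ is finite, $v_0=1$.

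Suppose $a>0$ is least with $v_a\ne0$. Then $t_a\ge t_a+v_a$, so $t_a$ is infinite and $t_a\ge v_a$. This is absurd, because
\[
2^{t_a}\le\dim\Psi^0(\Theta^{-a})\le\dim(V\otimes\Delta)^a\le v_a+\aleph_0\le t_a.
\]
Hence $V=k$, and $J^n$ is a summand of $\Delta^n$.
\end{proof}

\subsection{A transfinite construction}\label{chain}

Let $D_0,D_1,\dots$ be pure-injective complexes; see Appendix \ref{pure}. Let $\Phi$ be an exact $R$-linear functor from sequences of $R$-modules to $R$-modules. Applying it degreewise, put
\[
Y^\dagger=\Phi\big((\Rhom(Y,D_i))_{i\ge0}\big).
\]

\begin{theorem}\label{cantor}
Assume $K^*\otimes L\simeq G^\dagger$. If $K\otimes L\simeq K\otimes(L\oplus Y)$, then $k\otimes Y=0$.
\end{theorem}

\begin{proof}
Take $M$ and the $D_i$ to be K-injective. Then $\Xi(N)=\Hom(N^\dagger,M)$ is a DG endofunctor of the category of complexes that preserves quasi-isomorphisms, and $\Xi G\simeq G$. It has two further properties in $\D(R)$.

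(a) \emph{$\Xi$ turns pure monomorphisms into split monomorphisms.} Indeed, each $\Rhom(-,D_i)$ turns them into split epimorphisms.

(b) \emph{For a limit ordinal $\alpha$ and $\beta<\alpha$, let $\nabla_\beta\colon G^{(\alpha)}\to G$ add the coordinates of index $\ge\beta$. The maps $\Xi\nabla_\beta$ have a common section $\sigma$.} Indeed, $\Rhom(\nabla_\beta,D_i)$ is induced by the map $D_i\to D_i^\alpha$ that is diagonal in the coordinates $\ge\beta$ and zero in the others. These maps all give the same map $D_i\to\colim_{\gamma<\alpha}D_i^{[\gamma,\alpha)}$. That map is a pure monomorphism, so it has a retraction.

For a complex $S$, define a chain of complexes $C_\alpha=C_\alpha(S)$ by
\[
C_0=0,\qquad C_{\alpha+1}=S\oplus\Xi C_\alpha,\qquad C_\alpha=\colim_{\beta<\alpha}C_\beta\quad(\alpha\text{ a limit}).
\]
The transition maps $t_{\beta\alpha}\colon C_\beta\to C_\alpha$ are determined by $t_{\beta+1,\alpha+1}=1\oplus\Xi t_{\beta\alpha}$ and passage to colimits. By (a) and induction they are pure monomorphisms. Write $C_\alpha/C_\beta$ for the cone of $t_{\beta\alpha}$, and put $Q_\alpha(S)=C_{\alpha+1}/C_\alpha$.

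Each $Q_\alpha$ is a DG functor preserving quasi-isomorphisms, so it induces an exact endofunctor of $\D(R)$. If $t_{\alpha,\alpha+1}$ is a quasi-isomorphism, then by induction so are all later transition maps. Call $S$ \emph{tame} if $Q_\alpha(S)\simeq0$ for some $\alpha$. The tame complexes therefore form a thick subcategory.

\emph{Step 1. If $S\oplus G\simeq G$, then $S$ is tame.}
Let $I$ be a K-injective resolution of $G$, and choose a quasi-isomorphism $\theta\colon S\oplus\Xi I\to I$. Define compatible chain maps $u_\alpha\colon C_\alpha\to I$ by $u_{\alpha+1}=\theta(1\oplus\Xi u_\alpha)$ and passage to colimits. By (a) and induction they are pure monomorphisms. Thus the $H(C_\alpha)$ form an increasing chain of submodules of $H(I)$ indexed by all ordinals. Two consecutive ones must coincide.

\emph{Step 2. $G$ is not tame.}
Take $S=G$. We construct morphisms $\iota_\alpha\colon G\to C_{\alpha+1}$ whose composites to $Q_\alpha$ are pure monomorphisms. Let $\iota_0$ be the identity. Since $Q_{\alpha+1}\simeq\Xi Q_\alpha$, by (a) we may take $\iota_{\alpha+1}$ to be
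\[
G\simeq\Xi G\xrightarrow{\Xi\iota_\alpha}\Xi C_{\alpha+1}\subseteq C_{\alpha+2}.
\]
For a limit $\alpha$, the earlier maps give $\iota\colon G^{(\alpha)}\to C_\alpha$. Let $\iota_\alpha$ be
\[
G\simeq\Xi G\xrightarrow{\ \sigma\ }\Xi(G^{(\alpha)})\xrightarrow{\Xi\iota}\Xi C_\alpha\subseteq C_{\alpha+1}.
\]
For $\beta<\alpha$, the map $G^{(\alpha)}\to C_\alpha/C_\beta$ kills the summands of index $<\beta$. It is a pure monomorphism on the sum of the others, because the summand of index $\gamma$ maps into $C_{\gamma+1}$ and embeds purely in $Q_\gamma$. By (a) and (b), the composite of $\iota_\alpha$ with the map to $\Xi(C_\alpha/C_\beta)\simeq C_{\alpha+1}/C_{\beta+1}$ is a split monomorphism. The colimit of these targets is $Q_\alpha$, so $G\to Q_\alpha$ is a pure monomorphism.

\emph{Step 3.} Put $S=\Rhom(Y,G)$. Applying $\Rhom(-,M)$ to the given isomorphism yields $S\oplus G\simeq G$, so $S$ is tame. Inductively, each $\Rhom(Y^{\otimes c},G)$ with $c\ge1$ is a summand of $S$, and hence tame. If $k\otimes Y\ne0$, Lemma \ref{nil} shows that $K\otimes G$ is tame. Then so is its summand $G$, contrary to Step 2.
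\end{proof}

\section{Isolated points}

\emph{In this section $X$ is a noetherian scheme and $(F,\rho)$ is an $A$-rigid pair. We put $\cL=\RH(F,A)$. Supports are as in Appendix \ref{supports}.}

\subsection{Reduction to a local ring}\label{reduce}

Call $x$ \emph{isolated} if it has an open neighborhood $U$ with $\supp F\cap\overline{\{x\}}\cap U=\{x\}$. By noetherianity, each point of $\supp F$ has an isolated specialization inside each of its open neighborhoods.

Let $x$ be isolated, with local ring $(R,\fm,k)$. Shrink $X$ so that $X=\Spec T$ and $\supp F\cap Z=\{x\}$, where $Z=V(\fp)$ is the closure of $x$. Put $\bar T=T/\fp$. Let $K_T$ be the Koszul complex on generators of $\fp$, and $K$ its localization. Put
\[
L=\cL_x,\qquad M=\Lambda F_x,\qquad G=K\otimes M\simeq K\otimes F_x.
\]
Applying \eqref{skyscraper} to $\rho$ gives
\begin{equation}\label{torsionfix}
\Gamma F_x\simeq\Rhom_R(L,\Gamma F_x).
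\end{equation}
Completion gives $M\simeq\Rhom_R(L,M)$, so Section 1 applies; we use its notation.

The complex $K_T\otimes F$ has support $\{x\}$, so it is isomorphic to $G$ in $\D(T)$. Taking the stalk of $\RH(K_T\otimes F,A)$ we obtain
\begin{equation}\label{stalk}
K^*\otimes L\simeq\colim_{f\notin\fp}\Rhom_T(G,A_f).
\end{equation}
The term indexed by $f$ depends only on $K_T\otimes A_f$, hence only on $D(f)\cap Z$.

\subsection{Closed points}

The next theorem contains Theorem \ref{i3}.

\begin{theorem}\label{closed}
If $x$ is closed, then $\Gamma F_x\simeq\Gamma A_x$ and $L\simeq R$.
\end{theorem}

\begin{proof}
Put $\widehat A=\Lambda A_x$. It is the Matlis dual of $B=A_x^\vee$, and $H(k\otimes B)$ is nonzero of countable dimension. By \eqref{stalk}, the natural map $L\to\Rhom(F_x,\widehat A)$ becomes invertible after tensoring with $K$. Hence
\begin{equation}\label{completeL}
\Lambda L\simeq\Rhom(F_x,\widehat A)\simeq\Rhom(M,\widehat A)\simeq(B\otimes M)^\vee.
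\end{equation}
Thus $\Lambda L$ is pure-injective and $K^*\otimes L\simeq(B\otimes G)^\vee$.

Suppose $\dim V\ge2$. By Lemma \ref{growth} and Appendix \ref{pure}, $\Lambda L$ has a summand $Y\ne0$ with $Y\simeq Y\oplus Y$. Then $\Lambda L\simeq\Lambda L\oplus Y$, and $k\otimes Y\ne0$ because $Y$ is complete. This contradicts Theorem \ref{cantor}, applied with $(-)^\dagger=\Rhom(-,\widehat A)$.

So $\dim V=1$ and $\Lambda L\simeq\widehat R[n]$ for some $n$. Then $M\simeq M[-n]$, and \eqref{completeL} forces $n=0$. Let $\psi\colon F_x\to\widehat A$ generate $H^0(\Lambda L)$ over $\widehat R$. Since $\Rhom(\widehat A,\widehat A)\simeq\widehat R$, we get $\Rhom(\cone\psi,\widehat A)=0$. By Appendix \ref{local}, $\Gamma\psi$ is an isomorphism. This is the first assertion.

By Matlis duality, $\Gamma A_x\simeq\Hom_{\widehat R}(B',E(k))$ for a bounded complex $B'$ of finite $\widehat R$-modules with $\Rhom_{\widehat R}(B',B')\simeq\widehat R$. In particular $B'$ has full support, so tensoring with it over $\widehat R$ kills no nonzero complex. For every $Y\in\D(R)$,
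\begin{equation}\label{matlis}
\Rhom_R(Y,\Gamma A_x)\simeq\Hom_{\widehat R}(Y\otimes_RB',E(k)).
\end{equation}
For $Y=L$ the left side has artinian cohomology, by \eqref{torsionfix}. Hence the cohomology modules of $L\otimes_RB'$ are finite over $\widehat R$.

Let $C$ be the cone of the map from $\widehat R\otimes L$ to its completion $\widehat R$. Then $C\otimes_{\widehat R}B'$ has finite cohomology modules and is killed by $K\otimes-$. It vanishes by Nakayama's lemma, so $C=0$. Faithfully flat descent gives $L\simeq R$.
\end{proof}

A local section $\phi\colon F\to A$ of $H^0(\cL)$ is also a map $\cO\to\cL$, and so defines an endomorphism $\mu_\phi\colon F\xrightarrow{\rho}\RH(\cL,F)\to F$. The rule $\phi\cdot\psi=\psi\circ\mu_\phi$ is an $\cO_X$-bilinear product on $H^0(\cL)$.

\begin{corollary}\label{ring}
If $x$ is closed, then $H^0(\cL)_x$ with this product is isomorphic to the $R$-algebra $R$.
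\end{corollary}

\begin{proof}
Let $\epsilon$ be a basis. By \eqref{torsionfix}, $\mu_\epsilon$ induces an automorphism of $\Gamma F_x$, hence one of $\Lambda L$ by \eqref{completeL}. So $\epsilon\cdot\epsilon=c\epsilon$ for a unit $c$, and $c^{-1}\epsilon$ is an idempotent basis.
\end{proof}

\subsection{Countable ground rings}

\begin{proposition}\label{countable}
If $X$ is of finite type over $\BZ$ or over a countable field, then every isolated point is closed.
\end{proposition}

\begin{proof}
Suppose $x$ is not closed. We may assume that $\bar T$ is regular. As $X$ is Jacobson, no $\bar T_f$ is a field. Choose $f_0=1,f_1,\dots$ in $T\setminus\fp$, each dividing the next and cofinal under divisibility, such that for each $i$ some prime of $\bar T$ contains $f_{i+1}$ but not $f_i$. The complex $\Rhom_{\bar T}(k,\bar T_{f_n})$ has a single cohomology module,
\[
I_n=\Ext^1_{\bar T}(k,\bar T_{f_n})=\big(\varprojlim\nolimits_i\bar T_{f_n}/f_i\bar T_{f_n}\big)/\bar T_{f_n},
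\]
of cardinality at most $\mathfrak c=2^{\aleph_0}$.

Consider the series $\sum\epsilon_if_i$ with $\epsilon_i\in\{0,1\}$. Two of them that first differ at an index $i\ge n$ are distinct in $\bar T_{f_n}/(f_{i+1})$. So only countably many have a given class in $I_n$, or in $\colim I_n$. Hence $I_0$ and $\colim I_n$ have dimension $\mathfrak c$.

Put $C=\bar T_{f_{n+1}}/\bar T_{f_n}$. If $\dim\bar T=1$, then $C$ is injective, so $I_n\to I_{n+1}$ is surjective. If $\dim\bar T\ge2$, then $I_n\to I_{n+1}$ is injective, because $\Hom(k,C)=0$. To see this, note that a nonzero homomorphism would take a nonzero value $c$ in $C_1=(0:_Cf_{n+1})\cong\bar T_{f_n}/(f_{n+1})$. No associated prime of $C_1$ is maximal. So a maximal ideal containing the annihilator of $c$ contains an element $h$ that is regular on $C_1$, hence on $C$. Then $c\in\bigcap_jh^jC_1$, contrary to Krull's intersection theorem.

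The $T$-module $R$ has projective dimension at most one. So $\Rhom_T(R,-)$ commutes with tensoring $T_{f_n}$ by $\bar T$ or by $A$. For $N_n=\Lambda\Rhom_T(R,T_{f_n})[1]$ this gives $k\otimes N_n\simeq I_n$, whence $N_n$ is a pro-free module. It also turns \eqref{stalk} into
\[
K^*\otimes L\simeq\colim_n\Rhom_R(G,A_x\otimes N_n[-1]).
\]

In the injective case, $N_n=P_0\oplus\dots\oplus P_n$ with pro-free $P_i$ and with $P_0$ of rank $\mathfrak c$. Let $\Phi$ be the direct sum functor.

In the surjective case, write $\ker(N_0\to N_n)=P_1\oplus\dots\oplus P_n$. The completion of $\bigoplus_{i\ge1}P_i$ is a summand of $N_0$, with complement of rank $\mathfrak c$. It is also a summand of $\prod_{i\ge1}P_i$, with complement of rank at most $\mathfrak c$. Hence $N_n\cong P_0\oplus\prod_{i>n}P_i$, compatibly in $n$, with $P_0$ pro-free of rank $\mathfrak c$. Let $\Phi(Y_\bullet)=Y_0\oplus(\prod_{i\ge1}Y_i/\bigoplus_{i\ge1}Y_i)$.

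In both cases $D_i=A_x\otimes P_i[-1]$ is pure-injective, being a summand of a power of the Matlis dual $(\Lambda A_x)[-1]$. Moreover $K^*\otimes L\simeq G^\dagger$. Since $D_0\simeq D_0\oplus D_0$, the complex $Y=\Rhom(M,D_0)$ satisfies $K\otimes L\simeq K\otimes(L\oplus Y)$. But $k\otimes Y\ne0$ by Appendix \ref{local}, contrary to Theorem \ref{cantor}.
\end{proof}

\subsection{Uncountable ground fields}

Fix indeterminates $t=(t_1,\dots,t_d)$ with $d\ge1$. For a field $\BF$, put
\[
\cE(\BF)=\colim_{g\ne0}\Ext_{\BF[t]}\big(\BF(t),\BF[t]_g\big).
\]
This is a graded $\BF(t)$-space, concentrated in degrees $[0,d]$.

\begin{lemma}\label{generic}
If\/ $\BF$ is uncountable, then $\cE(\BF)$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Let $\BF_0=\BF$. For $n\ge1$, let $\BF_n$ be generated by the $2^n$-th powers of the elements of a fixed transcendence basis over the prime field. Each extension $\BF_n/\BF_{n+1}$ is algebraic of degree $|\BF|$. So it suffices to show, for any algebraic extension $\BF/\BF'$ of degree $|\BF|$, that $\cE(\BF')\otimes_{\BF'}\BF$ is a proper subspace of $\cE(\BF)$.

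Put $P=\BF'[t]$. Every nonzero element of $\BF[t]$ divides a nonzero element of $P$, so
\[
\cE(\BF)=\colim_{0\ne g\in P}\Ext_P\big(\BF'(t),P_g\otimes_{\BF'}\BF\big).
\]
Here $\cE(\BF')\otimes\BF$ is the subspace of classes that come from finite-dimensional $\BF'$-subspaces of $\BF$.

Choose $g$ minimizing the projective dimension $e\ge1$ of $\BF'(t)$ over $P_g$. By the Eilenberg swindle there is a free resolution of length $e$, ending in $\partial\colon E_e\hookrightarrow E_{e-1}$, with $E_e\cong P_g\otimes\BF$. Suppose the class of the identity of $E_e$ were in $\cE(\BF')\otimes\BF$. After inverting a further element we would have $1=a+b\partial$, where the image of $a$ lies in a finitely generated submodule of $E_e$. The cokernel of $\partial$ is flat, so some $b'\colon E_{e-1}\to E_e$ makes $b'\partial$ the identity on that submodule \cite[(4.23)]{La}. Then $(1-b'\partial)(1-b\partial)=0$, so $\partial$ splits. This contradicts the choice of $e$.
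\end{proof}

\begin{proposition}\label{uncountable}
Let $X$ be of finite type over an uncountable field\/ $\BF$. If $A$ is dualizing, or if $F$ is as in Theorem \ref{i2}, then every isolated point is closed.
\end{proposition}

\begin{proof}
Suppose $d=\dim\bar T\ge1$. Lift a Noether normalization $P=\BF[t]\subseteq\bar T$ to a map $\pi\colon X\to\Spec P$. The sets $D(g)\cap Z$ with $0\ne g\in P$ are cofinal among the nonempty open subsets of $Z$.

\emph{Step 1. Put $J_f=\Ext_T(k,A_f)$. Then $\colim_{f\notin\fp}J_f$ is infinite-dimensional in some degree.}

By generic freeness of $\bar T$ over $P$ and Lemma \ref{generic}, $\colim_f\Ext^e_{\bar T}(k,\bar T_f)$ is infinite-dimensional for some $e\ge0$. Put $A'=\Rhom_T(\bar T,A)$, so that $J_f=\Ext_{\bar T}(k,A'_f)$. Choose $h$ with $H^h(A')_\fp\ne0$. After one element is inverted, $\tau_{\le h+e}A'$ is a sum of shifted free $\bar T$-modules. From then on $\Ext^e_{\bar T}(k,\bar T_f)$ is a summand of $J_f^{h+e}$, compatibly in $f$.

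\emph{Step 2. $G$ is not bounded above.}

Suppose it is. By Lemma \ref{gap} with $\mathcal S=0$, the space $V$ lies in degrees $\ge0$. Let $N$ be a complex with $\fm H(N)=0$. Truncation shows that if $N$ lies in degrees $\le0$, then $\Rhom(L,N)$ lies in degrees $\le1$; and if $N$ lies in degrees $\ge0$, then so does $N\otimes L$. It follows that the natural maps
\[
k\otimes\Rhom(L,G)\to\Rhom(L,k\otimes G),\quad
\Rhom(k,K^*)\otimes L\to\Rhom(k,K^*\otimes L)
\]
are isomorphisms. Indeed, they are so with $k_j$ in place of $k$. With $k/k_j$ in place of $k$, the bounds above show that both sides have zero cohomology in any given degree once $j$ is large.

Put $\Theta=H(k\otimes G)$ and $\Delta=\Ext_R(k,K^*)$. The first isomorphism gives $\Theta\cong\Hom(V,\Theta)$. The terms in \eqref{stalk} are uniformly bounded below, so $\Rhom(k,-)$ commutes with that colimit. The second isomorphism therefore gives $V\otimes\Delta\cong\colim\Hom(\Theta,J_f)$. Now Lemma \ref{graded} contradicts Step 1.

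\emph{Step 3. Lemma \ref{growth} applies.}

Put $D=\pi^!P$, a dualizing complex for $T$, and $B=\Rhom_T(A,D)_\fp$. By the Artin--Rees lemma, $K_T$ is isomorphic to a bounded complex of finite $T/\fp^n$-modules for some $n$. Duality for the finite $P$-algebra $T/\fp^n$ gives $\Rhom_T(K_T,D)\simeq\Rhom_P(K_T,P)$. Together with biduality for $A$, this yields
\[
\Ext_T(G,A_g)\cong\Ext_P(B\otimes G,P_g)\cong\Hom_{\BF(t)}\big(H(B\otimes G),\Ext_P(\BF(t),P_g)\big).
\]
The field $k$ is finite over $\BF(t)$. By \eqref{stalk} and Lemma \ref{generic}, $H(K\otimes L)$ thus contains direct sums of arbitrarily many shifted copies of the graded $k$-dual of $H(B\otimes G)$. In particular $\dim V\ge2$, and the hypotheses of Lemma \ref{growth} hold.

We conclude that $\|G\|\ge\beth_\omega(|\BF|)$. With Step 2, this settles both cases of Theorem \ref{i2}.

\emph{Step 4. Assume that $A$ is dualizing, so that $B$ is a shift of $R$.}

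If $G$ is bounded below, then finiteness of the injective dimension of $A$ gives
\[
k\otimes\Rhom_T(G,A_f)\simeq\Rhom_T(\Rhom_R(k,G),A_f).
\]
So $V\otimes H(k\otimes K^*)\cong\colim\Hom(W,J_f)$. Here $W$ is bounded below and the $J_f$ are uniformly bounded, whence $V$ is bounded above. Lemma \ref{graded}, with $\Theta=W$, again contradicts Step 1.

Thus $G$ is unbounded on both sides. By Step 3 so is $K\otimes L$, and hence so is $V$. By \eqref{fix}, $|W^{n+i}|\le|W^n|$ whenever $V^i\ne0$. As there are such $i$ of both signs, some $|W^n|$ is largest.

Take $c$ from Lemma \ref{gap}. By Lemma \ref{growth}, some $\lambda_m$ is at least as large as $\chi$ and as $|H^{n+1}(G)|,\dots,|H^{n+c}(G)|$. Lemma \ref{gap}, applied to the class of modules of cardinality at most $\lambda_m$, gives $\|\tau_{\le n}G\|\le\lambda_m$. By \eqref{size}, for all $j$,
\[
|W^j|\le|W^n|\le\lambda_m^{\aleph_0}\le|k|^{\lambda_m}.
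\]
This contradicts Lemma \ref{growth}.
\end{proof}

\section{Rigidity over schemes}

\subsection{Open supports}

\begin{theorem}\label{open}
Let $X$ be a noetherian scheme of finite dimension, none of whose local rings has a complete one-dimensional domain as a quotient. Let $F\in\Dqc(X)$ be rigid, and assume that its isolated points are closed in $X$.

Then $\supp F$ is open, and $F\simeq\R j_*j^*A$ for the inclusion $j\colon\supp F\hookrightarrow X$.
\end{theorem}

We first prove a lemma, under the same hypotheses. For $\phi\colon F\to A$, write $[\phi]_y$ for its germ in $H^0(\cL)_y$.

\begin{lemma}\label{spread}
Let $x$ be isolated. Let $\phi\colon F\to A$ be defined near $x$, with $\phi\cdot\phi=\phi$ and $[\phi]_x\ne0$. Then $[\phi]_z\ne0$ for every generization $z$ of $x$, and $\phi$ induces an isomorphism $F_x\simeq A_x$.
\end{lemma}

\begin{proof}
Assume that $X$ is affine and that $\phi$ is defined on $X$. Put $R=\cO_{X,x}$, $Q=\cone\phi$ and $\mathcal N=\RH(Q,A)$. Thus $\mathcal N$ is the fiber of the map $\cO_X\to\cL$ given by $\phi$. Let $\Omega$ be the set of points where the stalk of $\mathcal N$ vanishes. By Theorem \ref{closed} and Corollary \ref{ring}, it contains each isolated point $y$ with $[\phi]_y\ne0$.

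If $\Omega\cap\overline{\{z\}}$ is dense in $\overline{\{z\}}$, then $z\in\Omega$. Indeed, a section of $H^n(\mathcal N)$ near $z$ then vanishes near some specialization of $z$.

We claim that each generization $z$ of $x$ lies in $\Omega$. Let $\fq$ be its prime ideal, and induct on $\dim R/\fq R$. Dimension zero is known. In dimension at least two, the proper specializations of $z$ in $\Spec R$ are dense in $\overline{\{z\}}$, so the preceding remark applies.

Suppose then that $\dim R/\fq R=1$ and $z\notin\Omega$. Let $K'$ be the Koszul complex on generators of $\fq$. The morphism $K'\otimes\phi$ vanishes near $z$. This is clear if $[\phi]_z=0$. Otherwise all isolated points in $\overline{\{z\}}$ belong to $\Omega$, so they are not dense there. Then $\supp F$ misses $\overline{\{z\}}$ near $z$, and $K'\otimes F$ itself vanishes near $z$.

So $K'\otimes\phi$ vanishes on some $D(f)$ containing $z$ but not $x$. Shrinking $X$, we may assume $V(f)\cap\overline{\{z\}}=\{x\}$. Then $K'\otimes\phi$ factors through $A'=\R\Gamma_{V(f)}(K'\otimes A)$, which is supported at $x$. Apply $\RH(-,A)_x$. The isomorphism $K_x'^*\to K_x'^*\otimes\cL_x$ now factors through $\Rhom_R(A'_x,A_x)$, which is complete because $A'_x$ is torsion. So $K'_x$ is complete, and hence so is $H^0(K'_x)=R/\fq R$. This is excluded, and the claim is proved. It implies the first assertion.

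By the claim, the support of a local section of $H^n(\mathcal N)$ contains no generization of $x$, so its closure misses $x$. Hence $H^n(\mathcal N)$ is a directed union of subsheaves that vanish near $x$. On a noetherian space of finite dimension, local cohomology commutes with directed colimits and has finite cohomological dimension. Therefore $\R\Gamma_{\{x\}}\mathcal N=0$. By \eqref{skyscraper} this says $\Rhom_R(Q_x,\Gamma A_x)=0$, and \eqref{matlis} gives $Q_x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Let $x$ be isolated. By Corollary \ref{ring} there is a $\phi$ as in the lemma, on an affine neighborhood $U$ of $x$. Its support as a section of $H^0(\cL)$ is closed and contains every generization of $x$. After shrinking $U$, we thus have $[\phi]_y\ne0$ for all $y\in U$.

The lemma now applies at each isolated point of $U$. Every point of $U\cap\supp F$ specializes to such a point. Hence $\Sigma=U\setminus\supp F$ is closed under specialization, and it contains the support of $Q=\cone\phi$. By Appendix \ref{supports}, $\Hom(Q,F|_U[1])=0$, so $A|_U\simeq F|_U\oplus Q$. Thus $Q\in\Dbc(U)$. Since $Q_x=0$, the map $\phi$ is an isomorphism near $x$.

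It follows that $\supp F$ is open and that $j^*F$ is locally isomorphic to $j^*A$. In particular $j^*F$ has bounded coherent cohomology and full support. A rigid complex with these properties is isomorphic to the semidualizing complex \cite[Theorem 3.1.7]{AIL2}, so $j^*F\simeq j^*A$. Finally, the fiber of $F\to\R j_*j^*F$ has empty support, so it vanishes.
\end{proof}

\subsection{Rigid pairs}

\begin{proof}[Proof of Theorems \ref{i1} and \ref{i2}]
Let $j\colon U\hookrightarrow X$ be open, and suppose that $F\to\R j_*j^*F$ is an isomorphism. Adjunction gives, as in \cite[Example 3.1.4]{AIL2},
\[
\RH(\RH(F,A),F)\simeq\R j_*\RH(\RH(j^*F,j^*A),j^*F).
\]
The functor $\R j_*$ is fully faithful. So restriction identifies the rigid structures on such complexes $F$, and the morphisms of the resulting pairs, with those on $U$. The \emph{canonical structure} on $\R j_*j^*A$ is the one whose restriction is induced by $\cO_U\simeq\RH(j^*A,j^*A)$. This complex has support $U$, so distinct open sets give nonisomorphic pairs.

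Now let $(F,\rho)$ be a rigid pair as in either theorem. Its isolated points are closed, by Propositions \ref{countable} and \ref{uncountable}. A complete local domain of dimension one is uncountable, and has infinite transcendence degree over each of its subfields. So Theorem \ref{open} applies to $X$, and gives $F\simeq\R j_*j^*A$.

Two rigid pairs in $\Dbc(U)$ with the same support are uniquely isomorphic \cite[Theorem 3.2.1]{AIL2}. By the first paragraph, $(F,\rho)$ is therefore uniquely isomorphic to the canonical pair.
\end{proof}

\begin{corollary}
Let $X$ and $A$ be as in Theorem \ref{i1}. Rigid pairs given on the members of an open cover, and isomorphic on overlaps, are isomorphic to the restrictions of a rigid pair on $X$. That pair is unique up to unique isomorphism.
\end{corollary}

\begin{proof}
The given supports are open and agree on overlaps. A rigid pair on $X$ has the required restrictions exactly when its support is their union.
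\end{proof}

\begin{example}\label{sharp}
Let $x$ be a closed point whose local ring $R$ has positive dimension, and let $i$ be as in Appendix \ref{supports}.

If $X=\Spec R$ and $R$ is complete, put $F=i_*\Gamma A_x\in\Dqc(X)$. Then $\RH(F,A)_x\simeq\Rhom_R(\Gamma A_x,A_x)\simeq R$, so $F$ is rigid. Its support is not open. Thus Theorem \ref{i1} fails for general noetherian schemes.

For any $X$, put $F=i_*\Lambda A_x$. The complex $\RH(F,A)_x\simeq\Rhom_R(\Lambda A_x,\Gamma A_x)$ has completion $\widehat R$, so $F\simeq\RH(\RH(F,A),F)$. Thus quasi-coherence cannot be dropped from Theorem \ref{i1} either.
\end{example}

\section*{Background}

The appendices fix notation and record the standard facts used above.

\appendix

\section{Torsion and completion}\label{local}

Let $(R,\fm,k)$ be a noetherian local ring, $E(k)$ the injective hull of $k$, and $(-)^\vee=\Hom_R(-,E(k))$. Let $k_j$ be the subcomplex in degrees $\ge-j$ of the minimal free resolution of $k$, and $k/k_j$ the quotient complex.

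Let $K$ be the Koszul complex on a finite generating set of $\fm$. Its dual $K^*$ is a shift of $K$, and $\fm H(K\otimes Y)=0$ for all $Y$. The complex $K$ is in the thick subcategory generated by $k$. It is a summand of $K\otimes K$, and $k$ is a summand of $k\otimes K$.

Write $\Gamma$ for derived $\fm$-torsion and $\Lambda=\Rhom(\Gamma R,-)$ for derived completion; see \cite{DG}. A complex $Y$ is \emph{torsion} if $\Gamma Y\simeq Y$, and \emph{complete} if $Y\simeq\Lambda Y$. The complex $\Rhom(Y,Y')$ is complete if $Y$ is torsion or $Y'$ is complete. If one of
\[
K\otimes Y,\quad k\otimes Y,\quad\Rhom(k,Y),\quad\Gamma Y,\quad\Lambda Y
\]
vanishes, then all do \cite{FI}. By adjunction,
\[
\Ext(k,\Rhom(Y,Y'))\cong\Hom_k(H(k\otimes Y),\Ext(k,Y')).
\]
So $k\otimes\Rhom(Y,Y')\ne0$ whenever $k\otimes Y$ and $k\otimes Y'$ are nonzero.

A module is \emph{pro-free} if it is the completion of a free module; it is determined by the rank of that free module. A complete complex $Y$ with $H(k\otimes Y)$ concentrated in degree $0$ is a pro-free module. Products and summands of pro-free modules are pro-free, and each pro-free module is a summand of a power of $\widehat R$. A map of pro-free modules that is injective, resp.\ surjective, modulo $\fm$ is split injective, resp.\ split surjective.

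\section{Supports}\label{supports}

For $F\in\Dqc(X)$, put $\supp F=\{x\mid k(x)\otimes F_x\ne0\}$. This set is empty only if $F=0$. The support of a tensor product is the intersection of the supports, and $\supp\R\Gamma_ZF=Z\cap\supp F$ for closed $Z$. A semidualizing complex has support $X$. We identify $\Dqc(\Spec T)$ with $\D(T)$. There $\Hom(Q,F)=0$ whenever some set closed under specialization contains $\supp Q$ and misses $\supp F$. See \cite{Ne,BIK}.

Let $i\colon(\{x\},R)\to X$ be the natural map of ringed spaces, where $R=\cO_{X,x}$, and put $Z=\overline{\{x\}}$. If $\supp F\cap Z=\{x\}$, then $\R\Gamma_ZF\simeq i_*\Gamma F_x$. The functor $\R\Gamma_Z$ commutes with $\RH(\mathcal G,-)$ for every $\mathcal G\in\D(X)$, and $i_*$ is right adjoint to the stalk functor. Hence for such $F$,
\begin{equation}\label{skyscraper}
\R\Gamma_Z\RH(\mathcal G,F)\simeq i_*\Rhom_R(\mathcal G_x,\Gamma F_x).
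\end{equation}

\section{Purity}\label{pure}

A morphism $u$ in $\D(R)$ is a \emph{pure monomorphism} if $H(N\otimes u)$ is injective for every complex $N$, or equivalently for every perfect $N$. These morphisms are stable under composition and directed colimits. A complex $D$ is \emph{pure-injective} if morphisms into $D$ extend along pure monomorphisms. Matlis duals are pure-injective, as are products and summands of pure-injectives.

If $u\colon Y\to Y'$ is a pure monomorphism and $D$ is pure-injective, then $\Rhom(u,D)$ is a split epimorphism. To obtain a section, extend the evaluation map along $\Rhom(Y,D)\otimes u$.

The restricted Yoneda functor $h$ is an equivalence from the pure-injective complexes to the injective objects in the category of additive presheaves on the perfect complexes \cite[\S1]{Kr}. We use the following consequence, with $R$ local and $\chi=|k|+\aleph_0$.

\emph{If $D$ is pure-injective and $|\bigoplus_nH^n(D)|\ge\beth_\omega(\chi)$, then $D$ has a summand $Y\ne0$ with $Y\simeq Y\oplus Y$.}

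Indeed, put $\kappa=2^\chi\ge|R|$. Choose a maximal independent family of nonzero cyclic subobjects of $hD$. Then $hD$ is the injective hull of their sum. There are at most $2^\kappa$ isomorphism classes of cyclic presheaves. If each occurred only finitely often, the sum would have cardinality at most $2^\kappa$. Its hull embeds in a product of at most $2^\kappa$ character duals of corepresentable functors, and so would have cardinality less than $\beth_\omega(\chi)$. Hence some cyclic $C\ne0$ occurs infinitely often, and the hull of $C^{(\mathbb N)}$ gives $Y$.

\begin{thebibliography}{99}

\bibitem{AMM} J.~Ad\'amek, S.~Milius, L.~S.~Moss, \emph{An initial algebra theorem without iteration}, arXiv:2104.09837.

\bibitem{AIL1} L.~L.~Avramov, S.~B.~Iyengar, J.~Lipman, \emph{Reflexivity and rigidity for complexes, I: Commutative rings}, Algebra Number Theory \textbf{4} (2010).

\bibitem{AIL2} L.~L.~Avramov, S.~B.~Iyengar, J.~Lipman, \emph{Reflexivity and rigidity for complexes, II: Schemes}, Algebra Number Theory \textbf{5} (2011); arXiv:1001.3450.

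\bibitem{BIK} D.~Benson, S.~B.~Iyengar, H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem{DG} W.~G.~Dwyer, J.~P.~C.~Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002).

\bibitem{FI} H.-B.~Foxby, S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003).

\bibitem{Ge} A.~Gerko, \emph{On the structure of the set of semidualizing complexes}, Illinois J. Math. \textbf{48} (2004).

\bibitem{Kr} H.~Krause, \emph{Smashing subcategories and the telescope conjecture---an algebraic approach}, Invent. Math. \textbf{139} (2000).

\bibitem{La} T.~Y.~Lam, \emph{Lectures on modules and rings}, Springer, 1999.

\bibitem{Ma} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

\bibitem{Na} T.~Nakamura, \emph{Cosupports and minimal pure-injective resolutions of affine rings}, J. Algebra \textbf{540} (2019).

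\bibitem{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992).

\bibitem{OSY} M.~Ornaghi, S.~Singh, A.~Yekutieli, \emph{Rigid dualizing complexes over commutative rings and their functorial properties}, arXiv:2402.07150.

\bibitem{TAKR} V.~Trnkov\'a, J.~Ad\'amek, V.~Koubek, J.~Reiterman, \emph{Free algebras, input processes and free monads}, Comment. Math. Univ. Carolinae \textbf{16} (1975).

\bibitem{VdB} M.~Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997).

\bibitem{YZ} A.~Yekutieli, J.~J.~Zhang, \emph{Rigid dualizing complexes over commutative rings}, Algebr. Represent. Theory \textbf{12} (2009).

\end{thebibliography}

\end{document}
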